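\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,linesnumbered]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{myalgorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WCW}{\operatorname{WCW}}
\newcommand{\wcdim}{\operatorname{wcdim}}
\newcommand{\mc}{\mathcal}

\title{The complexity of well-covered spaces of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertex weights under which all maximal independent sets of a graph weigh the same form a vector space, the \textit{well-covered space}. The complexity of finding its dimension, and even of deciding whether it is non-zero, has been open. We prove that the latter problem is coNP-complete, and that bipartite graphs behave differently. For a bipartite graph with $n$ vertices we compute the whole space in time $n^{O(\log^2 n)}$, and we show that the Exponential Time Hypothesis excludes time $n^{o(\log n)}$ even for deciding whether it is non-zero. Under this hypothesis the bipartite problem is therefore neither polynomial nor coNP-hard. We also compute the space in polynomial time on every nowhere dense class of graphs.
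\end{abstract}

\maketitle

\section{Introduction}

Unmixedness is one of the first properties that one would like to read off the generators of an ideal. For the edge ideal of a graph it means that the graph is \textit{well-covered}, i.e., that all its maximal independent sets have the same size \cite{P70}. Well-covered bipartite graphs have a simple description in terms of perfect matchings \cite{R77}, whereas the general recognition problem is coNP-complete \cite{CS93, SS92}.

This paper is about the weighted form of this notion, introduced in \cite{CER98}. Let $G$ be a finite simple graph. For a \textit{weight} $w \colon V(G) \to \mathbb R$ and $I \subseteq V(G)$, write $w(I) = \sum_{v \in I} w(v)$. The \textit{well-covered space} of $G$ is
\[
\WCW(G) = \{ w \in \mathbb R^{V(G)} \mid w(I) = w(I') \text{ for all maximal independent sets } I, I' \text{ of } G \},
\]
and its dimension $\wcdim(G)$ is the \textit{well-covered dimension} of $G$, see \cite{BN05, CY99}.

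Since $G$ is well-covered if and only if the constant weight $1$ lies in $\WCW(G)$, computing this space is coNP-hard. This argument says nothing about its dimension, and Milani\v{c} and Piva\v{c} point out that the following is open.

\begin{question}[{\cite[Section 1]{MP22}}] \label{Q.dimension}
What is the complexity of computing $\wcdim(G)$, and of deciding whether $\wcdim(G) > 0$?
\end{question}

The space $\WCW(G)$ can be computed in polynomial time for graphs of bounded degree \cite{CER98}, graphs of girth at least $7$ \cite{CY99}, claw-free graphs \cite{LT15} and fork-free graphs \cite{MP22}, and its dimension is known for chordal graphs \cite{BN05}. Bipartite graphs are missing from this list, although the unweighted problem is easy for them. The usual approach looks for the complete bipartite subgraphs that occur as the symmetric difference of two maximal independent sets, but in bipartite graphs recognizing them is NP-complete \cite{LT18}. To our knowledge, neither a subexponential algorithm nor a lower bound was known for the bipartite case.

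We answer Question \ref{Q.dimension} and show that the bipartite case has intermediate complexity. Below, ETH stands for the Exponential Time Hypothesis, and $n = |V(G)|$.

\begin{theorem} \label{T.main}
The following statements hold.
\begin{itemize}
\item[{\rm (a)}] Deciding whether $\wcdim(G) > 0$ is coNP-complete.
\item[{\rm (b)}] For bipartite graphs, and more generally for comparability graphs, a basis of $\WCW(G)$ can be computed in time $n^{O(\log^2 n)}$.
\item[{\rm (c)}] Assume ETH. For bipartite graphs, time $n^{o(\log n)}$ suffices neither to decide whether $\wcdim(G) > 0$ nor to decide whether a given weight with values in $\{-1,0,1\}$ lies in $\WCW(G)$.
\item[{\rm (d)}] On every nowhere dense class of graphs, a basis of $\WCW(G)$ can be computed in polynomial time.
\end{itemize}
In particular, under ETH the two problems in {\rm (c)} are neither in {\rm P} nor coNP-hard.
\end{theorem}

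The four parts are obtained as follows:
\begin{itemize}
\item the lower bounds (a) and (c) are Theorems \ref{T.coNP} and \ref{T.ETH}, and both come from graphs whose well-covered space we determine exactly;
\item the upper bounds (b) and (d) are Theorem \ref{T.algorithms}. They come from small families of maximal independent sets whose equations already define $\WCW(G)$.
\end{itemize}

The main step towards (b) is a structural result. Let $G$ be bipartite with sides $A$ and $B$, and let $N(S)$ be the set of vertices with a neighbor in $S$. For every $S \subseteq B$ there is a unique maximal independent set $M(S)$ with $M(S) \cap A = A \setminus N(S)$.

\begin{theorem} \label{T.few_sets}
Let $G$ be a bipartite graph with sides $A, B$ and $n \geq 1$ vertices, and set
\[
\tau(n) = \big\lfloor 4 \lceil \log_2 (n+1) \rceil \ln n \big\rfloor + 1.
\]
If a weight $w$ takes the same value on all the sets $M(S)$ with $S \subseteq B$ and $|S| \leq \tau(n)$, then $w \in \WCW(G)$.
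\end{theorem}

Example \ref{E.logarithmic} shows that $\tau(n)$ cannot be replaced by $o(\log n)$. We do not close the gap between $\log n$ and $\log^2 n$, either here or in the exponents of Theorem \ref{T.main}.

Nowhere dense classes include planar graphs, all proper minor-closed classes and all classes of bounded degree. We prove (d) for hypergraphs, and so it also applies to well-dominated and well-totally-dominated graphs, see Theorem \ref{T.domination}.

\section{Graphs of positive well-covered dimension}

Throughout, $[k] = \{1, \dots, k\}$, $N[S] = S \cup N(S)$, and $G \setminus S$ is the subgraph induced on $V(G) \setminus S$. The following fact is standard.

\begin{lemma} \label{L.component}
Let $w \in \WCW(G)$, let $S$ be an independent set of $G$ and let $C$ be a connected component of $G \setminus N[S]$. Then the restriction of $w$ to $C$ lies in $\WCW(C)$.
\end{lemma}

\begin{proof}
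Let $S'$ be the union of $S$ and of one maximal independent set of each other component of $G \setminus N[S]$. For every maximal independent set $I$ of $C$, the set $S' \cup I$ is a maximal independent set of $G$. Hence $w(I)$ does not depend on $I$.
\end{proof}

\begin{example} \label{E.cycle}
The $8$-cycle has well-covered dimension zero \cite{CER98, CY99}. Indeed, label its vertices $0, \dots, 7$ in cyclic order. The maximal independent sets $\{0,3,5\}$ and $\{0,3,6\}$ give $w(5) = w(6)$, so by symmetry $w$ is a constant $c$. Comparing with $\{0,2,4,6\}$ we get $3c = 4c$.
\end{example}

We combine $8$-cycles with the clique of clauses used in \cite{CS93, SS92}.

\begin{theorem} \label{T.coNP}
Deciding whether $\wcdim(G) > 0$ is coNP-complete. It remains coNP-hard for graphs with $\wcdim(G) \leq 1$.
\end{theorem}

\begin{proof}
We have $\wcdim(G) = 0$ if and only if $G$ has $n+1$ maximal independent sets with affinely independent characteristic vectors. Thus the problem is in coNP.

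Let $\varphi$ be a formula in conjunctive normal form. Add two new variables $y_1, y_2$ and the unit clauses $c_1 = (y_1)$ and $c_2 = (y_2)$; this does not affect satisfiability. For every variable $y$ take an $8$-cycle in which two adjacent vertices are labeled $y$ and $\neg y$. Let $G$ consist of these disjoint cycles and of a clique $Q$ with one vertex for each clause, joined to the literals of that clause.

Let $w \in \WCW(G)$. For $i = 1,2$, the cycle of every variable other than $y_i$ is a component of $G \setminus N[c_i]$. By Lemma \ref{L.component} and Example \ref{E.cycle}, $w$ vanishes outside $Q$. Every $c \in Q$ belongs to a maximal independent set, and this set has weight $w(c)$. So $w$ is constant on $Q$. It follows that $\wcdim(G) = 1$ if every maximal independent set meets $Q$, and $\wcdim(G) = 0$ otherwise.

A maximal independent set disjoint from $Q$ contains a literal of each clause and no two opposite literals, hence it yields a satisfying assignment. Conversely, the true literals of a satisfying assignment extend to a maximal independent set disjoint from $Q$. Therefore $\wcdim(G) > 0$ if and only if $\varphi$ is unsatisfiable.
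\end{proof}

\section{Bipartite graphs}

In this section we prove Theorem \ref{T.few_sets}, extend it to comparability graphs, and then establish the lower bound for bipartite graphs.

\begin{definition}
A non-empty family $\mc T$ of maximal independent sets of $G$ is a \textit{test family} if every weight that is constant on $\mc T$ lies in $\WCW(G)$.
\end{definition}

\subsection{A covering lemma}

Let $\mc F$ be a family of subsets of a finite set $X$. For $Z \subseteq X$, set $\chi_{\mc F}(Z) = 1$ if $Z$ meets every member of $\mc F$, and $\chi_{\mc F}(Z) = 0$ otherwise. The empty family gives the constant function $1$. For a tuple $z = (z_1, \dots, z_k) \in X^k$, whose entries may repeat, define
\[
\Delta_{\mc F}(z) = \sum_{J \subseteq [k]} (-1)^{|J|} \chi_{\mc F}(\{z_i \mid i \in J\}).
\]
If the members of $\mc F$ are small, this sum is rarely non-zero, however many members there are.

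\begin{lemma} \label{L.counting}
Let $Y \subseteq X$ and $q \geq 0$, and assume that $|F \cap Y| \leq q$ for every $F \in \mc F$. Then at most $k!\,(2q)^k$ tuples $z \in Y^k$ satisfy $\Delta_{\mc F}(z) \neq 0$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all families at once. For $k = 0$ there is only the empty tuple, and the bound is $1$. Let $k \geq 1$. If $\mc F$ is empty, then $\Delta_{\mc F}$ is identically zero. Otherwise fix $F \in \mc F$.

If $\Delta_{\mc F}(z) \neq 0$, then $z_i \in F$ for some $i$, since otherwise every term of the sum vanishes. There are at most $kq$ choices for the pair $(i, z_i)$. Fix one of them, let $z'$ be obtained from $z$ by deleting the $i$-th entry, and let $\mc F' = \{F' \in \mc F \mid z_i \notin F'\}$. Separating the sets $J$ that contain $i$ from the others, we get
\[
\Delta_{\mc F}(z) = \Delta_{\mc F}(z') - \Delta_{\mc F'}(z').
\]
One of the two terms on the right is non-zero. By induction this leaves at most $2 (k-1)!\,(2q)^{k-1}$ choices for $z'$. Multiplying by $kq$ gives the claim.
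\end{proof}

The next lemma plays the role of the frequent variable in the dualization algorithm of Fredman and Khachiyan \cite{FK96}. Related covering bounds for sparse polynomials with Boolean values appear in \cite{KLMY21}. Here the coefficients and the values are arbitrary.

\begin{lemma} \label{L.covering}
Let $\mc F_1, \dots, \mc F_s$ be families of subsets of a finite non-empty set $X$, where $s \geq 2$, and let $h = \sum_{j=1}^s a_j \chi_{\mc F_j}$ with $a_j \in \mathbb R$. Assume that $h(\emptyset) \neq 0$ and that $h(Z) = 0$ for every non-empty $Z \subseteq X$. Then $X$ is the union of at most $\lfloor 4 \lceil \log_2 s \rceil \ln |X| \rfloor + 1$ members of $\mc F_1 \cup \dots \cup \mc F_s$.
\end{lemma}

\begin{proof}
Set $k = \lceil \log_2 s \rceil$. Let $Y \subseteq X$ be non-empty, and let $q \geq 0$ be the least number such that $|F \cap Y| \leq q$ for every member $F$ of every $\mc F_j$. For each $z \in Y^k$,
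\[
\sum_{j=1}^s a_j \Delta_{\mc F_j}(z) = \sum_{J \subseteq [k]} (-1)^{|J|} h(\{z_i \mid i \in J\}) = h(\emptyset) \neq 0.
\]
Hence $\Delta_{\mc F_j}(z) \neq 0$ for some $j$. By Lemma \ref{L.counting},
\[
|Y|^k \leq s\, k!\, (2q)^k \leq (4kq)^k.
\]
So some member covers at least a fraction $1/(4k)$ of $Y$.

Apply this repeatedly, taking as $Y$ the part of $X$ that is still uncovered. After $t$ steps at most $|X| e^{-t/(4k)}$ elements are left, and this is less than $1$ for $t > 4k \ln |X|$.
\end{proof}

\subsection{Reduction to few maximal independent sets}

Let $G$ be bipartite with sides $A$ and $B$. For $T \subseteq A$, the set
\[
I(T) = \{u \in A \mid N(u) \subseteq N(T)\} \cup (B \setminus N(T))
\]
is a maximal independent set. Every maximal independent set $I$ equals $I(I \cap A)$, and so it is determined by $I \cap A$. If $S \subseteq B$ and $T = A \setminus N(S)$, then $S \subseteq B \setminus N(T) \subseteq I(T)$, and hence $I(T) \cap A = T$. Thus $M(S) = I(A \setminus N(S))$, and $S \subseteq M(S)$.

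\begin{proof}[Proof of Theorem \ref{T.few_sets}]
Let $\lambda$ be the common value of $w(M(S))$ for $|S| \leq \tau(n)$, and set $h(T) = w(I(T)) - \lambda$ for $T \subseteq A$. We have to show that $h = 0$.

A vertex $v \in B$ lies in $N(T)$ if and only if $T$ meets $N(v)$. Consider the families $\mc F_v = \{N(v)\}$ for $v \in B$ and $\mc F_u = \{N(v) \mid v \in N(u)\}$ for $u \in A$. Then
\begin{equation} \label{eq.h}
h(T) = \big(w(B) - \lambda\big) - \sum_{v \in B} w(v) \chi_{\mc F_v}(T) + \sum_{u \in A} w(u) \chi_{\mc F_u}(T).
\end{equation}
Counting the constant term, this is a linear combination of $n+1$ functions $\chi_{\mc F}$.

Suppose that $h \neq 0$. Choose $T$ maximal under inclusion with $h(T) \neq 0$, and set $X = A \setminus T$. Since $I(A) = M(\emptyset)$, we have $X \neq \emptyset$. The function $Z \mapsto h(T \cup Z)$ on the subsets of $X$ is non-zero at $\emptyset$ and zero elsewhere. It is obtained from \eqref{eq.h} by discarding from each family the members that meet $T$, and the remaining members are sets $N(v) \subseteq X$ with $v \in B$.

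By Lemma \ref{L.covering}, $X = N(S)$ for some $S \subseteq B$ with $|S| \leq \tau(n)$. Then $I(T) = M(S)$, so $h(T) = 0$, a contradiction.
\end{proof}

The \textit{comparability graph} of a finite poset joins every two distinct comparable elements. Its maximal independent sets are the maximal antichains. We pass to a bipartite graph by a classical correspondence, see \cite{R91}, whose proof we include.

\begin{proposition} \label{P.comparability}
The comparability graph $G$ of a poset $P$ with $n$ elements has a test family that can be listed in time $n^{O(\log^2 n)}$.
\end{proposition}

\begin{proof}
Let $G'$ be the bipartite graph with vertices $x^-, x^+$ for $x \in P$ and edges $\{x^-, y^+\}$ for $x < y$. Let $I$ be a maximal independent set of $G'$, and set $U = \{x \mid x^- \in I\}$ and $D = \{y \mid y^+ \in I\}$. By maximality,
\[
U = \{x \mid \text{no } y \in D \text{ satisfies } x < y\}, \qquad D = \{y \mid \text{no } x \in U \text{ satisfies } x < y\}.
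\]
In particular $D$ is closed downwards. An element outside $U$ lies below an element of $D$, and hence $U \cup D = P$. The set $\mu(I) = U \cap D$ is both the set of maximal elements of $D$ and the set of minimal elements of $U$. So it is a maximal antichain. Every maximal antichain $M$ arises in this way, by extending $\{x^-, x^+ \mid x \in M\}$ to a maximal independent set of $G'$.

Given a weight $w$ on $P$, set $w'(x^-) = w'(x^+) = w(x)$. Then $w'(I) = w(P) + w(\mu(I))$. Therefore $\mu$ maps a test family of $G'$ onto a test family of $G$, and we conclude by Theorem \ref{T.few_sets}.
\end{proof}

\subsection{The lower bound}

The clique in the proof of Theorem \ref{T.coNP} is not available in a bipartite graph. We replace it by vertices that carry out an inclusion--exclusion.

\begin{notation} \label{N.construction}
Let $H$ be a bipartite graph with sides $A_1 \sqcup \dots \sqcup A_k$ and $B_1 \sqcup \dots \sqcup B_k$, where each of the $2k$ parts has at least two vertices. A set $R \subseteq [k]$ is \textit{feasible} if some independent set of $H$ meets $A_i$ for every $i \in [k]$ and $B_j$ for every $j \in R$. Note that $\emptyset$ is feasible. The graph $G_H$ is obtained from $H$ by adding:
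\begin{enumerate}
\item for every $x \in V(H)$, seven new vertices that form an $8$-cycle $Z_x$ together with $x$;
\item for every non-empty $J \subseteq [k]$, a vertex $e_J$ adjacent to all vertices of $\bigcup_{j \in J} B_j$;
\item for all non-empty $J, L \subseteq [k]$, a vertex $f_{J,L}$ adjacent to $e_J$ and to all vertices of $\bigcup_{i \in L} A_i$.
\end{enumerate}
Then $G_H$ is bipartite, with the $e_J$ on the side of the $A_i$, and it has at most $8|V(H)| + 4^k$ vertices. For real numbers $c = (c_J)_{J \neq \emptyset}$, let $w_c$ be the weight that vanishes on all the cycles $Z_x$ and satisfies
\[
w_c(e_J) = c_J, \qquad w_c(f_{J,L}) = (-1)^{|L|+1} c_J.
\]
We write $w^*$ for the weight $w_c$ with $c_J = (-1)^{|J|+1}$.
\end{notation}

\begin{proposition} \label{P.dimension}
The well-covered dimension of $G_H$ is the number of subsets of $[k]$ that are not feasible. Moreover, the following are equivalent:
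\begin{enumerate}
\item $\wcdim(G_H) > 0$;
\item $w^* \in \WCW(G_H)$;
\item $[k]$ is not feasible.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x \in V(H)$ fix a neighbor $x'$ of $x$ on $Z_x$. If $U$ is an independent set of $H$, then $S_U = U \cup \{x' \mid x \in V(H) \setminus U\}$ is independent in $G_H$ and $V(H) \subseteq N[S_U]$.

Let $w \in \WCW(G_H)$. We first show that $w = w_c$ for some $c$. Given $x \in V(H)$, pick $y \neq x$ in the same part and set $S = S_{\{y\}} \setminus \{x'\}$. Every $e_J$ or $f_{J,L}$ adjacent to $x$ is also adjacent to $y$. Hence $N[S]$ contains all the neighbors of $x$ outside $Z_x$, and it is disjoint from $Z_x$. So $Z_x$ is a component of $G_H \setminus N[S]$, and $w$ vanishes on it by Lemma \ref{L.component} and Example \ref{E.cycle}.

Next, let $J, L_0 \subseteq [k]$ be non-empty and let $U = \bigcup_{i \notin L_0} A_i$. The star with center $e_J$ and leaves $f_{J,L}$, for $\emptyset \neq L \subseteq L_0$, is a component of $G_H \setminus N[S_U]$. By Lemma \ref{L.component},
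\[
w(e_J) = \sum_{\emptyset \neq L \subseteq L_0} w(f_{J,L}).
\]
Since $\sum_{\emptyset \neq L \subseteq L_0} (-1)^{|L|+1} = 1$, induction on $|L_0|$ gives $w(f_{J,L_0}) = (-1)^{|L_0|+1} w(e_J)$. Thus $w = w_c$ with $c_J = w(e_J)$.

Now let $c$ be arbitrary, let $I$ be a maximal independent set of $G_H$, and set
\[
L_I = \{i \mid I \cap A_i = \emptyset\}, \qquad R_I = \{j \mid I \cap B_j \neq \emptyset\}.
\]
By maximality, $f_{J,L} \in I$ if and only if $e_J \notin I$ and $L \subseteq L_I$. If $L_I \neq \emptyset$, then for each $J$ the vertices $e_J$ and $f_{J,L}$ contribute $c_J$ in total to $w_c(I)$, whether or not $e_J \in I$. If $L_I = \emptyset$, then no $f_{J,L}$ lies in $I$, so $e_J \in I$ if and only if $J \cap R_I = \emptyset$. Setting $\sigma_c(R) = \sum_{J \cap R \neq \emptyset} c_J$, we obtain
\begin{equation} \label{eq.weight}
w_c(I) = \sum_{J \neq \emptyset} c_J -
\begin{cases}
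0 & \text{if } L_I \neq \emptyset, \\
\sigma_c(R_I) & \text{if } L_I = \emptyset.
\end{cases}
\end{equation}

If $L_I = \emptyset$, then $R_I$ is feasible. Conversely, let $R$ be feasible. Choose an independent set $U$ of $H$ consisting of one vertex of each $A_i$ and one vertex of each $B_j$ with $j \in R$. Every maximal independent set $I \supseteq S_U$ has $L_I = \emptyset$ and $R_I = R$. As $\sigma_c(\emptyset) = 0$, it follows that $w_c \in \WCW(G_H)$ if and only if $\sigma_c(R) = 0$ for every feasible $R$.

The linear map $c \mapsto (\sigma_c(R))_{R \neq \emptyset}$ is injective, because it determines all the sums $\sum_{\emptyset \neq J \subseteq K} c_J = \sigma_c([k]) - \sigma_c([k] \setminus K)$ for $K \subseteq [k]$. So it is bijective, and this proves the formula for the dimension.

Subsets of feasible sets are feasible, hence (1) and (3) are equivalent. For $c_J = (-1)^{|J|+1}$ we have $\sigma_c([k]) = 1$ and $\sigma_c(R) = 0$ for $R \neq [k]$, hence (2) and (3) are equivalent.
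\end{proof}

ETH asserts that for some $\varepsilon > 0$ the satisfiability of $3$-CNF formulas with $N$ variables cannot be decided in time $O(2^{\varepsilon N})$. By the sparsification lemma \cite{IPZ01}, it excludes time $2^{o(t)}$, where $t$ is the number of variables plus the number of clauses. We use the standard device of splitting a formula into about $\sqrt t$ groups.

\begin{theorem} \label{T.ETH}
Assume ETH. For bipartite graphs $G$ with $n$ vertices, there is no algorithm running in time $n^{o(\log n)}$ that decides whether $\wcdim(G) > 0$, and none that decides whether a given weight with values in $\{-1,0,1\}$ lies in $\WCW(G)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a $3$-CNF formula with $t$ variables and clauses in total, and let $k = \lceil \sqrt t \rceil$. By adding unused variables and repeating clauses and literals, we may assume that there are $k^2$ variables and $k^2$ clauses, each with three occurrences of literals. Split the variables into $k$ groups of size $k$, and do the same with the clauses.

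Let $A_i$ be the set of the $2^k$ assignments to the $i$-th group of variables. Let $B_j$ be the set of the $3^k$ ways of selecting one occurrence of a literal in each clause of the $j$-th group. Define $H$ by joining an assignment to a selection when it falsifies a selected literal. Then $[k]$ is feasible if and only if $\varphi$ is satisfiable.

The graph $G_H$ has $n = 2^{\Theta(\sqrt t)}$ vertices and can be built in time polynomial in $n$. By Proposition \ref{P.dimension}, either algorithm would decide the satisfiability of $\varphi$ in time $2^{O(\sqrt t)} + n^{o(\log n)} = 2^{o(t)}$.
\end{proof}

\begin{example} \label{E.logarithmic}
Let $H$ have no edges and parts of size two, so that $G_H$ has at most $32k + 4^k$ vertices and $w^* \notin \WCW(G_H)$. Let $S$ be a subset of the side containing the $B_j$, and assume that $w^*(M(S)) \neq 1$. By \eqref{eq.weight}, $M(S)$ meets every part of $H$, and hence it contains no $e_J$ and no $f_{J,L}$. Thus each $e_{\{j\}}$ has a neighbor in $S$. Since $S \subseteq M(S)$, this neighbor lies in $B_j$, and so $|S| \geq k$. Therefore Theorem \ref{T.few_sets} fails if $\tau(n)$ is replaced by $o(\log n)$.
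\end{example}

\section{Nowhere dense classes}

In this section we find test families of polynomial size for sparse graphs, working in the more general setting of hypergraphs.

Let $\mc H$ be a hypergraph with a linearly ordered finite vertex set $V$ and non-empty edges, possibly repeated. A \textit{transversal} is a set $X \subseteq V$ that meets every edge. It is minimal if and only if every $x \in X$ has a \textit{private edge}, i.e., an edge $E$ with $E \cap X = \{x\}$. For a graph, the minimal transversals are the complements of the maximal independent sets. The \textit{incidence graph} $\Gamma$ of $\mc H$ has the vertices and the edges of $\mc H$ as its \textit{nodes}, and it joins $v$ to $E$ when $v \in E$.

A class of graphs is \textit{nowhere dense} if for every $r$ there is $t$ such that no member has a subgraph obtained from $K_t$ by replacing the edges with internally disjoint paths of length at most $r$. We use the \textit{$(\ell, m, r)$-splitter game} on a graph $\Gamma_0$. When the current graph is $\Gamma_i$, Connector picks a node of it, and Splitter picks a set $W_i$ of at most $m$ nodes in the ball of radius $r$ around that node in $\Gamma_i$. The next graph $\Gamma_{i+1}$ is induced on this ball minus $W_i$. Splitter wins if the graph becomes empty within $\ell$ rounds.

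\begin{theorem}[{\cite[Theorem 4.2]{GKS17}}] \label{T.splitter}
For every nowhere dense class $\mc C$ and every $r$, there are $\ell$ and $m$ such that Splitter has a winning strategy in the $(\ell,m,r)$-splitter game on every graph of $\mc C$.
\end{theorem}

For distinct $X', X \subseteq V$, write $X' \prec X$ if the least element of the symmetric difference $X' \triangle X$ lies in $X$. This is a linear order extending inclusion. If $Y$ is a transversal, the $\prec$-first transversal contained in $Y$ is minimal. It is found by scanning $Y$ in increasing order and deleting each vertex whose removal leaves a transversal.

A \textit{seed} is a set of the form $\{v\}$ with $v \in V$, or $E \setminus \{v\}$ with $E$ an edge and $v \in E$. Let $\mc T_c(\mc H)$ consist of the $\prec$-first transversals contained in $V \setminus U$, where $U$ ranges over the unions of at most $c$ seeds such that $V \setminus U$ is a transversal.

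The next proof uses local exchanges, as in \cite{CER98}, and the lexicographic order, as in \cite{JYP88}. The seeds serve to neutralize the nodes that Splitter deletes.

\begin{theorem} \label{T.sparse}
Assume that Splitter has a winning strategy in the $(\ell,m,24)$-splitter game on $\Gamma$. If a weight $w \colon V \to \mathbb R$ is constant on $\mc T_{\ell m}(\mc H)$, then it is constant on all minimal transversals of $\mc H$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the value of $w$ on $\mc T_{\ell m}(\mc H)$. Suppose that the claim fails, and let $X$ be the $\prec$-first minimal transversal with $w(X) \neq \lambda$. Fix a private edge $E_x$ for every $x \in X$.

We attach to each node $z$ a seed $U_z$ disjoint from $X$. If $z \in V \setminus X$, let $U_z = \{z\}$. If $z \in X$, let $U_z = E_z \setminus \{z\}$. If $z$ is an edge, pick $x \in z \cap X$ and let $U_z = E_x \setminus \{x\}$. For a set $L$ of nodes, put
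\[
Y_L = V \setminus \bigcup_{z \in L} U_z \supseteq X.
\]
Call a vertex $x$ \textit{forced} if $E \cap Y_L = \{x\}$ for some edge $E$, and call the other vertices of $Y_L$ \textit{free}. A forced vertex belongs to every transversal contained in $Y_L$ and has a private edge in it. Hence two such transversals differ only in free vertices. By construction, every vertex in $L \cap Y_L$ is forced and every edge in $L$ contains a forced vertex. Consequently:
\begin{itemize}
\item[$(*)$] $L$ contains no free vertex, and no edge that is private for a free vertex in a transversal contained in $Y_L$.
\end{itemize}
Define
\[
P(L) = \{\min (X \triangle X^*) \mid X^* \subseteq Y_L \text{ is a transversal and } X^* \prec X\}.
\]
The elements of $P(L)$ are free vertices of $X$, and $P(L') \subseteq P(L)$ whenever $L \subseteq L'$.

We claim that for every $p \in P(L)$ there is a minimal transversal $X_p \subseteq Y_L$ such that $X_p \prec X$ and $D_p = X \triangle X_p$ lies within distance $4$ of $p$ in $\Gamma \setminus L$. Let $X^*$ be a transversal witnessing $p \in P(L)$. Remove $p$ from $X$, and add $E \cap X^*$ for every edge $E$ with $E \cap X = \{p\}$. The result is a transversal contained in $Y_L \setminus \{p\}$; let $X_p$ be a minimal transversal inside it. The vertices of $X_p \setminus X$ lie in $X^* \setminus X$, so they are larger than $p$. Hence $X_p \prec X$. Each vertex of $X_p \setminus X$ lies in an edge that is private for $p$ in $X$. For each $x \in X \setminus X_p$, the edge $E_x$ contains a vertex of $X_p \setminus X$. This gives walks of length at most $4$ from $p$ to all vertices of $D_p$, and they avoid $L$ by $(*)$.

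Next, we claim that any $p, q \in P(L)$ are at distance at most $12$ in $\Gamma \setminus L$. Otherwise $D_p$ and $D_q$ are at distance greater than $4$ in $\Gamma \setminus L$. Consider $X' = X \triangle (D_p \cup D_q)$. This set lies in $Y_L$ and contains all forced vertices, so it meets every edge in $L$. An edge outside $L$ is disjoint from $D_q$ or from $D_p$, so $X'$ agrees on it with $X_p$ or with $X_q$. Thus $X'$ is a transversal.

To see that $X'$ is minimal, it suffices to find a private edge for each free $x \in X'$. The ball of radius $2$ around $x$ in $\Gamma \setminus L$ misses one of $D_p$ and $D_q$, say $D_q$. Then $x \in X_p$. A private edge of $x$ in $X_p$ is not in $L$ by $(*)$, hence it is disjoint from $D_q$ and it is also private for $x$ in $X'$. Moreover, the least element of $D_p \cup D_q$ lies in $X$, so $X' \prec X$. By the choice of $X$,
\[
w(X) = w(X_p) + w(X_q) - w(X') = \lambda,
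\]
a contradiction. This proves the second claim.

Now we play the game on $\Gamma_0 = \Gamma$ against the winning strategy, starting from $L_0 = \emptyset$. As long as $P(L_i) \neq \emptyset$, Connector picks $p_i \in P(L_i)$, Splitter answers with $W_i$, and we set $L_{i+1} = L_i \cup W_i$. We show by induction that $\Gamma_i$ contains the ball of radius $12$ in $\Gamma \setminus L_i$ around each $p \in P(L_i)$. In particular, the moves of Connector are legal.

This is clear for $i = 0$. Let $p \in P(L_{i+1}) \subseteq P(L_i)$, and let $z$ be within distance $12$ of $p$ in $\Gamma \setminus L_{i+1}$. By the second claim, $p$ is joined to both $p_i$ and $z$ by paths of length at most $12$ in $\Gamma \setminus L_i$. By induction these paths lie in $\Gamma_i$. So $z$ is within distance $24$ of $p_i$ in $\Gamma_i$. Since $z \notin W_i$, it belongs to $\Gamma_{i+1}$.

Splitter wins within $\ell$ rounds, and hence $P(L_i) = \emptyset$ for some $i \leq \ell$. This means that $X$ is the $\prec$-first transversal contained in $Y_{L_i}$. As $|L_i| \leq \ell m$, we get $X \in \mc T_{\ell m}(\mc H)$, which contradicts $w(X) \neq \lambda$.
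\end{proof}

\section{The algorithm}

Once a test family is known, only linear algebra remains. We denote by $\mathbf 1_I$ the characteristic vector of a set $I$.

\begin{myalgorithm} \label{algorithm}
\ \\[1mm]
\begin{algorithm}[H]
\SetAlgoNoLine
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A graph $G$ and a procedure listing a test family $\mc T$ of $G$.}
\Output{A basis of $\WCW(G)$.}
\BlankLine
$I_0 :=$ the first member of $\mc T$, and $\mc B := \emptyset$\\
\For{$I \in \mc T$}{
  \If{$\mathbf 1_I - \mathbf 1_{I_0}$ is not in the span of $\mc B$}{
    $\mc B := \mc B \cup \{\mathbf 1_I - \mathbf 1_{I_0}\}$
  }
}
\Return{a basis of the orthogonal complement of $\mc B$}
\end{algorithm}
\end{myalgorithm}

\begin{proof}
We check the correctness and the cost of each step.
\begin{description}
\item[Lines 1--4] At the end of the loop, a weight is orthogonal to $\mc B$ if and only if it is constant on $\mc T$. The set $\mc B$ always consists of at most $n$ vectors with entries in $\{-1,0,1\}$, so each iteration takes polynomial time.
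\item[Line 5] Since $\mc T$ is a test family, the orthogonal complement of $\mc B$ is $\WCW(G)$. Gaussian elimination finds a rational basis of it in polynomial time. \qedhere
\end{description}
\end{proof}

\begin{theorem} \label{T.algorithms}
A basis of $\WCW(G)$ can be computed:
\begin{itemize}
\item[(a)] in time $n^{O(\log^2 n)}$ if $G$ is a comparability graph, and in particular if $G$ is bipartite;
\item[(b)] in polynomial time if $G$ belongs to a fixed nowhere dense class $\mc C$, with an exponent depending on $\mc C$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A poset with comparability graph $G$ can be found in polynomial time \cite[Chapter 5]{G80}. Run Algorithm \ref{algorithm} on the test family of Proposition \ref{P.comparability}.

(b) The incidence graph of $G$ is obtained by subdividing every edge once. These graphs again form a nowhere dense class, because for $t \geq 4$ the branch nodes of a subdivision of $K_t$ must be vertices of $G$. By Theorems \ref{T.splitter} and \ref{T.sparse}, there is a constant $c$ such that the complements of the members of $\mc T_c(G)$ form a test family. There are $O(n^2)$ seeds, so this family can be listed in polynomial time.
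\end{proof}

If one of the problems in Theorem \ref{T.ETH} were coNP-hard, even under polynomial-time Turing reductions, then part (a) would solve satisfiability in quasi-polynomial time, against ETH. This completes the proof of Theorem \ref{T.main}.

A graph is \textit{well-dominated} if all minimal transversals of its closed neighborhoods $N[v]$ have the same size. A graph without isolated vertices is \textit{well-totally-dominated} if the same holds for the open neighborhoods $N(v)$. Both properties are coNP-complete to recognize \cite{AFKMS22}.

\begin{theorem} \label{T.domination}
On every nowhere dense class, well-dominated graphs and well-totally-dominated graphs can be recognized in polynomial time.
\end{theorem}

\begin{proof}
Let $\mc H$ be the hypergraph of the closed, respectively open, neighborhoods of $G$, with one edge for each vertex. Let $\Gamma$ be its incidence graph, and let $\pi$ send both $v$ and its neighborhood to $v$. The fibers of $\pi$ have size two, and adjacent nodes have equal or adjacent images.

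By Theorem \ref{T.splitter}, Splitter wins the $(\ell,m,24)$-splitter game on $G$ for some $\ell$ and $m$ depending only on the class. When Connector picks $z$ in $\Gamma_i$, Splitter computes the answer $W_i$ to $\pi(z)$ in $G_i$ and deletes the nodes of $\pi^{-1}(W_i)$ from the ball around $z$. Then $\pi$ maps $\Gamma_i$ into $G_i$ for every $i$, so Splitter wins the $(\ell,2m,24)$-splitter game on $\Gamma$. By Theorem \ref{T.sparse}, it is enough to compare the sizes of the polynomially many members of $\mc T_{2\ell m}(\mc H)$.
\end{proof}

\begin{remark}
Unless $\mathrm{P} = \mathrm{NP}$, the second part of Theorem \ref{T.domination} does not extend to classes of bounded degeneracy. Indeed, recognizing well-totally-dominated graphs is coNP-complete already for $2$-degenerate bipartite graphs \cite{AFKMS22}.
\end{remark}

\end{document}
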